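# Flags and minimality of Salvetti complexes of oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Salvetti complex of every oriented matroid, and of every finitary affine oriented matroid, is homotopy equivalent to a minimal CW complex. This removes the realizability hypothesis from the minimality theorem of Lofano and Paolini for locally finite hyperplane arrangements. The result holds for all locally finite complexes of oriented matroids whose finite restrictions embed in oriented matroids, so it also covers convex regions of pseudoarrangements. We show that the orders of the chambers used in the realizable case need not exist, and we replace them by a symmetry between real and imaginary parts.

## 1. Introduction

Let $\mathcal L$ be the set of sign vectors of a locally finite arrangement of real hyperplanes. The complement of the complexified arrangement is modeled by a regular CW complex $\operatorname{Sal}(\mathcal L)$, which depends only on $\mathcal L$ [Sal87]. The same complex is defined for arrangements of pseudohyperplanes, that is, for oriented matroids [GR90, BZ92].

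A CW complex is *minimal* if its integral cellular boundary maps vanish. Complements of finite complex arrangements have minimal models by work of Dimca and Papadima [DP03] and Randell [Ran02]. Explicit models in the complexified real case were given in [Yos07, SS07], and Adiprasito [Adi14] treated finite 2-arrangements. Lofano and Paolini [LP21] proved minimality for all locally finite real arrangements, by ordering the chambers according to their distance from a generic point.

All these proofs use linear geometry, and some hypothesis is needed: there are topological line arrangements with non-minimal complement [Sug26]. Minimality for finite central oriented matroids was stated by Delucchi [Del08]. However, the stratification behind that proof is incorrect, as reported in [Müc22, Section 4] with reference to an erratum by Delucchi and Mücksch (see also Example 4.1). We know of no other proof for arbitrary oriented matroids, even finite ones.

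In this work we prove minimality with no realizability assumption. Our setting is that of *complexes of oriented matroids*, or COMs [BCK18]. Following Marc [Mar26], a *hull* of a finite COM is an oriented matroid that contains it as an upper set. Let $w_k(\mathcal L)$ be the sum of $|\mu(X)|$ over the flats $X$ of rank $k$, where $\mu$ is the Möbius function.

**Theorem 7.1.** *Let $\mathcal L$ be a locally finite COM such that every finite restriction of $\mathcal L$ has a hull. Then $\operatorname{Sal}(\mathcal L)$ is homotopy equivalent to a minimal CW complex with $w_k(\mathcal L)$ cells of dimension $k$, for every $k$.*

The theorem applies to all oriented matroids, all finite affine oriented matroids, the finitary affine oriented matroids of Delucchi and Knauer [DK20], and all nonempty intersections of open halfspaces in them. It cannot be reached through the *valid orders* of [LP21], because some affine oriented matroids have none (Proposition 4.2).

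In Section 3 we introduce complexes $\operatorname{Sal}(K,Q)$, in which the real part of a point ranges over a COM $K$ and the imaginary part over a COM $Q$. Our main tool is the following symmetry.

**Theorem 3.2.** *The complexes $\operatorname{Sal}(K,Q)$ and $\operatorname{Sal}(Q,K)$ are homotopy equivalent, naturally in $K$ and $Q$.*

In Section 4 we filter the Salvetti complex by confining the imaginary part to a generic flag. The $k$-th term contains the $k$-skeleton, and by Theorem 3.2 it is equivalent to a $k$-dimensional complex. This already proves minimality for oriented matroids. In Section 5 we show that, in general, the relative homology of two consecutive terms is free over the group ring. This produces the cells of dimension at least three. The cells of dimension one and two are constructed in Section 6.

Finally, in Section 7 we pass to infinite ground sets and prove Theorem 7.1. Two questions are left open: we do not treat COMs without hulls, and we do not obtain the minimal complex from an acyclic matching.

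## 2. Background and notations

This section collects what we need about COMs, Salvetti complexes, and cell attachments.

### 2.1. Complexes of oriented matroids

Our references are [BLSWZ99] for oriented matroids and [BCK18] for COMs. All ground sets are finite or countable.

For $F,G\in\{+,-,0\}^E$, let $z(F)=\{e \mid F_e=0\}$ and $s(F,G)=\{e\mid F_e=-G_e\neq0\}$. The composition $F\circ G$ agrees with $G$ on $z(F)$ and with $F$ elsewhere. Write $F\le G$ if $F\circ G=G$.

**Definition 2.1.** A *COM* is a nonempty set $\mathcal L\subseteq\{+,-,0\}^E$, whose elements are called *faces*, such that for all $F,G\in\mathcal L$:

- (FS) $F\circ(-G)\in\mathcal L$;
- (SE) for every $e\in s(F,G)$ there is $Z\in\mathcal L$ with $Z_e=0$ that agrees with $F\circ G$ outside $s(F,G)$.

It is *locally finite* if all the sets $z(F)$ and $s(F,G)$ are finite. It is an *oriented matroid* if $E$ is finite and $0\in\mathcal L$.

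A COM is closed under composition. We always assume that no coordinate vanishes identically, since such coordinates can be deleted. The faces with empty zero set are called *topes*, and they form a set $\mathcal T(\mathcal L)$.

The restriction $\mathcal L|_A$ to a subset $A\subseteq E$ is a COM. So is every *fiber* of $\mathcal L$, i.e. every nonempty subset obtained by prescribing some coordinates. A *sub-COM* of $\mathcal L$ is a COM which is an upper set of $\mathcal L$. For instance, a fiber is a sub-COM if the prescribed signs are nonzero.

Let $\mathcal L$ be locally finite. A *flat* is a set $X=z(F)$ with $F\in\mathcal L$. Restriction to $X$ identifies $\mathcal L_{\ge F}$ with the oriented matroid $\mathcal L|_X$. The rank of this oriented matroid is called the *rank* of $X$ and the *codimension* of $F$. The Möbius number $\mu(X)=\mu(\emptyset,X)$ is nonzero, with sign $(-1)^{\operatorname{rk}X}$.

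**Theorem 2.2** ([BCK18]). *If $K$ is a finite COM, the opposite poset of $K$ is the poset of cells of a contractible regular CW complex $\Delta(K)$. A face of codimension $k$ gives a cell of dimension $k$.*

The next facts are standard.

**Lemma 2.3.** *Let $K$ be a locally finite COM.*

1. *If $K$ is a sub-COM of $\mathcal L$, then $K|_A$ is a sub-COM of $\mathcal L|_A$. The two coincide if $A$ is a flat of $K$.*
2. *A maximal flat of $K$ is the zero set of exactly one face.*
3. *If $K$ is finite, then $|\mathcal T(K)|=\sum_X|\mu(X)|$, where $X$ ranges over the flats of $K$.*

*Proof.* (1) If $F\in K$, $G\in\mathcal L$ and $F|_A\le G|_A$, then $G|_A=(F\circ G)|_A\in K|_A$. If $A$ is a flat of $K$, then $0\in K|_A$.

(2) Applying (SE) to two different faces with the same zero set gives a larger flat.

(3) For a flat $X$, the faces that vanish on $X$ form a fiber. By Theorem 2.2 its Euler characteristic is $1$, so $\sum_{z(F)\supseteq X}(-1)^{\operatorname{codim}F}=(-1)^{\operatorname{rk}X}$. Now apply Möbius inversion. ∎

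**Definition 2.4** ([Mar26]). A *hull* of a COM $K$ on a finite set is an oriented matroid of which $K$ is a sub-COM.

**Example 2.5.** Oriented matroids satisfy the hypothesis of Theorem 7.1, and by Lemma 2.3(1) this hypothesis passes to sub-COMs and restrictions. So it holds for finite affine oriented matroids, which are the halfspaces $\{F\in\mathcal M\mid F_g=+\}$ of oriented matroids $\mathcal M$. It holds for finitary affine oriented matroids, since these are locally finite COMs whose finite restrictions are finite affine oriented matroids [DK20]. It also holds for any real arrangement which is locally finite in an open convex set, such as the interior of a Tits cone.

### 2.2. The Salvetti complex

Let $\mathcal L$ be a locally finite COM. The poset $\operatorname{Sal}(\mathcal L)$ consists of the pairs $\langle F,U\rangle$ with $F\in\mathcal L$ and $U\in\mathcal T(\mathcal L)|_{z(F)}$, ordered by

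$$\langle F',U'\rangle\le\langle F,U\rangle\iff F'\ge F\ \text{ and }\ U'=U|_{z(F')}.\tag{1}$$

Extending $U$ by $F$ gives a tope adjacent to $F$, so this is the usual definition. The elements below $\langle F,U\rangle$ form the opposite poset of $\mathcal L_{\ge F}$. Hence $\operatorname{Sal}(\mathcal L)$ is the poset of cells of a regular CW complex, in which $\langle F,U\rangle$ has dimension $\operatorname{codim}F$. We identify this complex with its poset.

**Theorem 2.6** ([GR90], [BZ92, Sections 7 and 8]). *If $\mathcal M$ is an oriented matroid, the $k$-th Betti number of $\operatorname{Sal}(\mathcal M)$ is $w_k(\mathcal M)$.*

### 2.3. Attaching cells

Let $k\ge1$. Call a CW pair $(Y,Y')$ *$k$-cellular* if the inclusion of $Y'$ extends to a homotopy equivalence $W\to Y$, where $W$ is obtained from $Y'$ by attaching $k$-cells. By the gluing lemma for homotopy pushouts, this property and the number of cells are invariant under homotopy equivalence of pairs.

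**Lemma 2.7.**

1. *Let $Y$ and $Z$ be subcomplexes of a CW complex. If $(Y,Y\cap Z)$ is $k$-cellular, so is $(Y\cup Z,Z)$.*
2. *If $Y^0\subseteq Y^1\subseteq\cdots$ and every pair $(Y^{j+1},Y^j)$ is $k$-cellular, so is $(\bigcup_j Y^j,Y^0)$.*
3. *Let $k\ge3$, let $Y$ be connected, and let $Y'$ contain the $(k-1)$-skeleton of $Y$. If $H_*(Y,Y';\mathbb Z[\pi_1Y])$ is a free $\mathbb Z[\pi_1Y]$-module concentrated in degree $k$, then $(Y,Y')$ is $k$-cellular.*

*Proof.* Part (1) follows from the gluing lemma.

For (2), suppose that $W^j\to Y^j$ is an equivalence, where $W^j$ is $Y^0$ with $k$-cells attached. The attaching maps of the next cells lift to $W^j$ up to homotopy, and can be pushed into $Y^0$ by cellular approximation. This extends the map to an equivalence $W^{j+1}\to Y^{j+1}$. The union of these maps is a weak equivalence, hence a homotopy equivalence.

Part (3) is an argument of Wall [Wal65]. By the relative Hurewicz theorem in the universal cover, a basis of the module is represented by maps $(D^k,S^{k-1})\to(Y,Y')$. Attach cells to $Y'$ along their boundaries. The resulting map to $Y$ is an isomorphism on $\pi_1$ and on the homology of the universal covers, so it is a homotopy equivalence. ∎

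## 3. Exchanging real and imaginary parts

Throughout this section, $K$ and $Q$ are COMs on the same finite set.

**Definition 3.1.** Let $\operatorname{Sal}(K,Q)$ be the poset of pairs $\langle F,U\rangle$ with $F\in K$ and $U\in\mathcal T(Q)|_{z(F)}$, ordered as in (1).

As before, this is a regular CW complex with $\dim\langle F,U\rangle=\operatorname{codim}F$. We have $\operatorname{Sal}(K,K)=\operatorname{Sal}(K)$, and sub-COMs of $K$ and $Q$ give subcomplexes.

A point $x+iy$ avoids a complexified linear hyperplane unless both $x$ and $y$ lie on it. This suggests the symmetric poset

$$D(K,Q)=\{(F,G)\in K\times Q\mid z(F)\cap z(G)=\emptyset\},$$

with the opposite of the product order. When $K=Q$ is an oriented matroid, this is one of the models of Björner and Ziegler [BZ92]. Another model with a symmetry between real and imaginary parts is studied in [DF17]. The use of contractible fibers in the next proof is similar to [DDP25].

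**Theorem 3.2.** *The poset maps*

$$\operatorname{Sal}(K,Q)\xleftarrow{\ p\ }D(K,Q)\xrightarrow{\ q\ }\operatorname{Sal}(Q,K),$$

*given by $p(F,G)=\langle F,G|_{z(F)}\rangle$ and $q(F,G)=\langle G,F|_{z(G)}\rangle$, are homotopy equivalences. They commute with inclusions of sub-COMs.*

*Proof.* By symmetry it is enough to consider $p$. It is well defined because $G|_{z(F)}=(G\circ T)|_{z(F)}$ for any tope $T$ of $Q$. By Quillen's fiber lemma [Qui78], it suffices to show that the preimage of every principal upper set is contractible. For the upper set generated by $\langle F,U\rangle$, this preimage is

$$\{(F',G)\in D(K,Q)\mid F'\le F,\ G|_{z(F)}=U\}.$$

The map $(F',G)\mapsto(F,G)$ is order-preserving and lies below the identity. So the preimage deformation retracts onto a copy of $\{G\in Q\mid G|_{z(F)}=U\}$. This is a fiber of $Q$, and it is contractible by Theorem 2.2. ∎

**Corollary 3.3.** *For sub-COMs $K'\subseteq K$ and $Q'\subseteq Q$, the maps $p$ and $q$ induce a homotopy equivalence between the pairs*

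$$\big(\operatorname{Sal}(K,Q),\ \operatorname{Sal}(K',Q)\cup\operatorname{Sal}(K,Q')\big)\quad\text{and}\quad\big(\operatorname{Sal}(Q,K),\ \operatorname{Sal}(Q,K')\cup\operatorname{Sal}(Q',K)\big).$$

*Proof.* We have $\operatorname{Sal}(K',Q)\cap\operatorname{Sal}(K,Q')=\operatorname{Sal}(K',Q')$. The same holds for the corresponding lower ideals of $D(K,Q)$ and of $\operatorname{Sal}(Q,K)$. Apply Theorem 3.2 and the gluing lemma. ∎

## 4. Filtration of the Salvetti complex

The constructions of [Del08, LP21] add the subcomplexes $\operatorname{Sal}(K,\{T\})$ one tope $T$ at a time. Given a total order of the topes, let $\mathcal J(T)$ be the set of flats that meet $s(T,T')$ for every earlier tope $T'$. The order is *valid* [LP21, Section 3] if every $\mathcal J(T)$ has a smallest element, and this is the zero set of a face of $T$. We first describe two obstacles to this approach.

**Example 4.1.** Take four linear planes $a,b,c,d$ in general position in $\mathbb R^3$, and a base chamber with walls $a,b,d$. Label each chamber by the planes that separate it from the base. The sequence $\emptyset,a,b,ab,ac,bc$ begins a linear extension of the tope poset, and $\mathcal J(bc)$ has the two minimal elements $\{a,c\}$ and $\{b,c\}$. So linear extensions need not be valid, contrary to [Del08, Theorem 4.15].

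The second obstacle is akin to the absence of corners studied in [KM20].

**Proposition 4.2.** *There is a finite affine oriented matroid with no valid order.*

*Proof.* Richter-Gebert [RG93] constructed a uniform oriented matroid $\mathcal M$ of rank $4$ with an element $g$ that is not a wall of any simplicial tope. Suppose that $\{F\in\mathcal M\mid F_g=+\}$ has a valid order. Let $T$ be the last tope, and let $X\in\mathcal J(T)$. Since $g\notin X$, uniformity gives $|X|\le3$. Crossing a wall $e\ne g$ of $T$ leads to an earlier tope, so $e\in X$. A tope of $\mathcal M$ has at least four walls. Therefore $T$ has exactly four, one of which is $g$. This is a contradiction. ∎

We are going to add many topes at once, using a combinatorial form of the generic flags of [Yos07, SS07].

**Definition 4.3** (Flag). A *flag* in an oriented matroid $\mathcal M$ is a chain $Q_0\subseteq Q_1\subseteq\cdots$ of sub-COMs of $\mathcal M$, such that the flats of $Q_k$ are exactly the flats of $\mathcal M$ of rank at most $k$.

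By Lemma 2.3, $Q_0$ is a single tope, and every flat of rank $k$ is the zero set of exactly one face of $Q_k$. For a flat $X$, the restrictions $Q_k|_X$ form a flag in $\mathcal M|_X$.

**Lemma 4.4.** *Every oriented matroid has a flag.*

*Proof.* We use induction on the rank $r$ of $\mathcal M$, the cases $r\le1$ being clear. Set $Q_k=\mathcal M$ for $k\ge r$. Let $\widehat{\mathcal M}$ be a rank $r$ extension of $\mathcal M$ by an element $g$ in general position, for example the lexicographic extension along a basis [BLSWZ99, Section 7.2]. Define

$$Q_{r-1}=\{F\mid(F,+)\in\widehat{\mathcal M}\},\qquad\mathcal M'=\{F\mid(F,0)\in\widehat{\mathcal M}\}.$$

By Lemma 2.3(1), $Q_{r-1}$ is a sub-COM of $\mathcal M$. Its flats are the flats of $\widehat{\mathcal M}$ that do not contain $g$, and these are the proper flats of $\mathcal M$. The oriented matroid $\mathcal M'$ has rank $r-1$, and its proper flats are the flats of $\mathcal M$ of rank at most $r-2$.

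Let $F\in\mathcal M'\setminus\{0\}$, and choose $G\in Q_{r-1}$ with $z(G)=z(F)$. Composing $(F,0)$ with $\pm(G,+)$ shows that $F$ lies in both $Q_{r-1}$ and $-Q_{r-1}$. Hence so does every $F'\ge F$ in $\mathcal M$, and eliminating $g$ gives $F'\in\mathcal M'$. Thus $\mathcal M'\setminus\{0\}$ is an upper set of $\mathcal M$ contained in $Q_{r-1}$. We can then take $Q_0,\dots,Q_{r-2}$ from a flag in $\mathcal M'$. ∎

Until the end of Section 6, fix a finite COM $K$, a hull $\mathcal M$ of $K$, and a flag $(Q_k)$ in $\mathcal M$. For a sub-COM $J\subseteq K$, define

$$S_k(J)=\operatorname{Sal}(J,Q_k),\qquad S_k^*(J)=\operatorname{Sal}(Q_k,J).$$

By Lemma 2.3(1) we have $\operatorname{Sal}(J,\mathcal M)=\operatorname{Sal}(J)$. So the complexes $S_k(J)$ filter $\operatorname{Sal}(J)$, and $S_k(J)=S_k(K)\cap\operatorname{Sal}(J)$.

**Lemma 4.5.** *The complex $S_0(J)$ is contractible, $S_k(J)$ contains the $k$-skeleton of $\operatorname{Sal}(J)$, and $S_k^*(J)$ has dimension at most $k$.*

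*Proof.* We have $S_0(J)\cong\Delta(J)$. If $X$ is a flat of rank at most $k$, then $Q_k|_X=\mathcal M|_X$. Finally, the faces of $Q_k$ have codimension at most $k$. ∎

We can now prove a Lefschetz theorem for oriented matroids.

**Theorem 4.6.** *Suppose that $J$ has a minimum. Then for every $k\ge1$ the pair $(S_k(J),S_{k-1}(J))$ is $k$-cellular, with $w_k(J)$ cells.*

*Proof.* Restricting $J$, $\mathcal M$ and the flag to the zero set of the minimum, we may assume that $J=\mathcal M$. For $j\le k$ we have $\operatorname{Sal}(Q_j,Q_k)=\operatorname{Sal}(Q_j,\mathcal M)$. By Theorem 3.2, the inclusion

$$\operatorname{Sal}(Q_k,Q_j)\subseteq\operatorname{Sal}(\mathcal M,Q_j)=S_j(\mathcal M)$$

is then a homotopy equivalence. So our pair is equivalent to $(\operatorname{Sal}(Q_k,Q_k),\operatorname{Sal}(Q_k,Q_{k-1}))$.

These two complexes differ only in $k$-cells. Each flat $X$ of rank $k$ is the zero set of one face of $Q_k$. By Lemma 2.3(3), this face contributes $|\mathcal T(\mathcal M|_X)|-|\mathcal T(Q_{k-1}|_X)|=|\mu(X)|$ new cells. ∎

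Together with Theorem 2.6, this gives the following.

**Corollary 4.7.** *The Salvetti complex of every oriented matroid is homotopy equivalent to a minimal CW complex.* ∎

## 5. Freeness of the relative homology

The proof of Theorem 4.6 needs the flag to lie inside $J$, which fails in general. In this section we extend its homological content to every $J$.

Fix $k\ge1$, a group $\pi$, and a principal $\pi$-covering of $\operatorname{Sal}(K)$, possibly disconnected. Theorem 3.2 transports it to a covering of $\operatorname{Sal}(\mathcal M,K)$. All homology groups in this section are those of the preimages in these coverings, so they are modules over $R=\mathbb Z[\pi]$. For sub-COMs $J'\subseteq J\subseteq K$, let

$$P(J)=H_k\big(S_k(J),S_{k-1}(J)\big),\qquad P(J,J')=H_k\big(S_k(J),\,S_{k-1}(J)\cup S_k(J')\big).$$

By Theorem 3.2 and Corollary 3.3, we may replace $S$ by $S^*$ in both pairs, compatibly with inclusions. Recall that a module $P$ is *stably free* if $P\oplus R^m$ is free of finite rank for some $m$.

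**Lemma 5.1.** *The homology of both pairs is concentrated in degree $k$. The module $P(J,J')$ is stably free, and there is a split exact sequence*

$$0\to P(J')\to P(J)\to P(J,J')\to0.$$

*Proof.* By Lemma 4.5, the pairs have no relative cells of dimension less than $k$, and their starred versions have none of dimension greater than $k$. This proves the first claim. The exact sequence then comes from the long exact sequence of a triple, together with excision.

The cellular chain complex of the second starred pair gives an exact sequence $0\to P(J,J')\to C_k\to\dots\to C_0\to0$, where each $C_i$ is free of finite rank. Splitting it from the right shows that $P(J,J')$ is stably free, and in particular projective. ∎

To pass from stably free to free modules we use the amalgam decomposition of [BCK18, Section 8]. We prove the version that we need.

**Lemma 5.2.** *If $J$ has no minimum, then it is the union of two proper sub-COMs $J_1$ and $J_2$, such that $J_0=J_1\cap J_2$ is a sub-COM whose flats are the common flats of $J_1$ and $J_2$.*

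*Proof.* Take a minimal face $F^0$ and a face $G^0\not\ge F^0$. There is an element $e$ with $0\ne F^0_e\ne G^0_e$, say $F^0_e=-$. Let $J_1=\{F\in J\mid F_e=-\}$, and let $J_2$ be the upper set generated by $J\setminus J_1$. Both are proper, since $G^0\notin J_1$ and $F^0\notin J_2$.

The set $J_1$ is a fiber, and $J_2$ satisfies (FS) because it is an upper set. To check (SE), let $F\ge F'$ and $G\ge G'$ with $F',G'\in J\setminus J_1$, and let $f\in s(F,G)$. If $F'$ or $G'$ vanishes at $f$, call it $Z'$. Otherwise obtain $Z'$ by eliminating $f$ between $F'$ and $G'$. In all cases $Z'\in J\setminus J_1$ and $Z'_f=0$, and $Z'_h\in\{0,(F\circ G)_h\}$ for every $h\notin s(F,G)$. If $Z\in J$ is obtained by eliminating $f$ between $F$ and $G$, then $Z'\circ Z\in J_2$ is as required.

Let $X$ be a common flat. Choose $F\in J_1$ with $z(F)=X$, and $G\in J\setminus J_1$ with $z(G)\supseteq X$. Eliminating $e$ between $F$ and $G$ if necessary, we may assume that $G_e=0$. Then $G\circ F\in J_0$ has zero set $X$. Taking $X=\emptyset$ shows that $J_0$ is nonempty, so it is a fiber of $J_2$. ∎

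**Theorem 5.3.** *For every sub-COM $J\subseteq K$, the module $P(J)$ is free of rank $w_k(J)$.*

*Proof.* We use induction on $|J|$. If $J$ has a minimum, apply Theorem 4.6. Otherwise take $J_0,J_1,J_2$ as in Lemma 5.2, and let $n_i=w_k(J_i)$. Then $n_0\le n_1$ and $w_k(J)=n_1+n_2-n_0$.

Since $J\setminus J_1=J_2\setminus J_0$, excision gives $P(J,J_1)\cong P(J_2,J_0)$. Call this module $P'$. By Lemma 5.1 and the induction hypothesis,

$$P(J)\cong R^{n_1}\oplus P'\qquad\text{and}\qquad R^{n_2}\cong R^{n_0}\oplus P'.$$

Therefore $P(J)\cong R^{n_1-n_0}\oplus(R^{n_0}\oplus P')\cong R^{n_1-n_0+n_2}$. ∎

We do not claim that $P(J,J')$ is free. The following weaker property will be enough for infinite ground sets.

**Lemma 5.4.** *Suppose that some flat $X$ of $J$, of rank $k$, contains an element $e$ on which $J'$ is constant. Then $P(J,J')$ has a direct summand isomorphic to $R$.*

*Proof.* Say that all the faces of $J'$ are positive at $e$. Choose $F\in J$ with $z(F)=X$, and identify $N=J_{\ge F}$ with $\mathcal M|_X$. Let $N'\subseteq N$ correspond to $Q_{k-1}|_X$, so that every flat properly contained in $X$ is a flat of $N'$. By Lemma 2.3(3), some tope $U$ of $\mathcal M|_X$ is not in $N'$. Negating both $U$ and $N'$ inside $\mathcal M|_X$ if necessary, we may assume that $U_e=-$.

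Let $G$ be the face of $Q_k$ with $z(G)=X$. Regard $P(J)$ as the module of relative $k$-cycles of $(S_k^*(J),S_{k-1}^*(J))$, and let $\varphi\colon P(J)\to R$ be the coefficient of a fixed lift of the cell $\langle G,U\rangle$. This cell is not in $S_k^*(J')$, because $U_e=-$. Hence $\varphi$ factors through $P(J,J')$, and it remains to show that $\varphi$ is surjective.

For every other face $G'$ of $Q_k$, the flat $z(G')\cap X$ is properly contained in $X$, so $\mathcal T(N)|_{z(G')}=\mathcal T(N')|_{z(G')}$. Therefore the only cells of $S_k^*(N)$ outside $S_{k-1}^*(N)\cup S_k^*(N')$ are the $k$-cells $\langle G,U'\rangle$ with $U'\notin N'$. They form a basis of $P(N,N')$, and $\langle G,U\rangle$ is one of them. Since $P(N)\to P(N,N')$ is surjective by Lemma 5.1, the map $\varphi$ is already surjective on $P(N)\subseteq P(J)$. ∎

## 6. Cells of dimension one and two

Lemma 2.7(3) does not apply for $k\le2$, so in this range we construct the cells directly. The next lemma is a form of the classical fact that pseudoline arrangements can be swept (cf. [BLSWZ99, Chapter 6]).

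**Lemma 6.1.** *The faces of $Q_2$ of codimension $2$ can be ordered as $G_1,\dots,G_t$ so that the sets $Q^i=Q_1\cup\bigcup_{j\le i}\mathcal M_{\ge G_j}$ have the following properties.*

1. *For every flat $\ell\subseteq z(G_i)$ of rank $1$, at least one of the two faces above $G_i$ with zero set $\ell$ belongs to $Q^{i-1}$.*
2. *Every face of $Q_2$ of codimension $1$ belongs to $Q^t$.*

*Proof.* For a flat $\ell$ of rank $1$, let $B_\ell$ be the face of $Q_1$ with zero set $\ell$. By Theorem 2.2, the faces of $Q_2$ that vanish on $\ell$ form a tree $\Gamma_\ell$. Its vertices are faces of codimension $1$, and its edges are faces of codimension $2$. We root it at $B_\ell$. Every vertex other than the root lies on an edge, and this gives (2).

For distinct edges of $\Gamma_\ell$, write $G\to_\ell G'$ if $G$ lies on the path from the root to $G'$. We claim that

$$G\to_\ell G'\ \text{ and }\ (B_\ell)_e=+\quad\Longrightarrow\quad G_e=+\ \text{ or }\ G'_e=-.\tag{2}$$

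Indeed, the faces of $\Gamma_\ell$ that are positive at $e$ form a fiber, hence a subtree, which contains the root. If $G'_e\ne-$, this subtree contains the endpoint $G'\circ B_\ell$ of $G'$, and so it contains $G$.

Suppose that the union of the relations $\to_\ell$ has a directed cycle, and let $\Lambda$ be the set of flats $\ell$ used by this cycle. The faces $B_\ell$ are the edges of the tree $\Delta(Q_1)$. Choose $\ell_0\in\Lambda$ so that all the other edges $B_\ell$ with $\ell\in\Lambda$ lie on the same side of $B_{\ell_0}$, and let $e\in\ell_0$. The only face of $Q_1$ that vanishes at $e$ is $B_{\ell_0}$. So these other edges all have the same sign at $e$, say $+$.

Order the signs by $-<0<+$. By implication (2), the sign at $e$ weakly decreases at every step of the cycle, and only the steps along $\ell_0$ can go from $0$ to $0$. The sign must then be constantly $0$, and all the steps are along $\ell_0$. This is impossible in a rooted tree.

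We can therefore choose a total order that extends all the relations $\to_\ell$. In $\Gamma_\ell$, the endpoint of $G_i$ nearer to the root is either $B_\ell$ or an endpoint of an earlier edge. This gives property (1). ∎

**Theorem 6.2.** *Let $k\in\{1,2\}$, and let $J'\subseteq J\subseteq K$ be sub-COMs. Then the pair $(S_k(J),\,S_{k-1}(J)\cup S_k(J'))$ is $k$-cellular.*

*Proof.* By Corollary 3.3 we may replace $S$ by $S^*$. The subcomplex $S_k^*(J')$ contains all the vertices of $S_k^*(J)$. This settles the case $k=1$.

Let $k=2$. Define $Y^i$ as the union of $S_2^*(J')$ and of the cells $\langle G,U\rangle\in S_2^*(J)$ with $G\in Q^i$. By Lemma 6.1(2), our pair is $(Y^t,Y^0)$.

Fix $i\ge1$, and let $G=G_i$ and $X=z(G)$. The complex $Y^i$ is the union of $Y^{i-1}$ and of the closed $2$-cells $\langle G,U\rangle$ with $U\in\mathcal T(J|_X)\setminus\mathcal T(J'|_X)$. Since $\Delta(J|_X)$ is connected, we can add these cells one at a time so that each new $U$ is joined, by an edge of $\Delta(J|_X)$, to a tope $U'$ for which $\langle G,U'\rangle$ is already present.

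As $J|_X$ is a sub-COM of $\mathcal M|_X$, the topes $U$ and $U'$ differ only on a flat $\ell$ of $\mathcal M$ of rank $1$. So all the $1$-cells in the boundary of $\langle G,U\rangle$ are also in the boundary of $\langle G,U'\rangle$, except for the two over the faces with zero set $\ell$. One of these two lies in $Y^{i-1}$, by Lemma 6.1(1).

Thus at most one boundary cell of $\langle G,U\rangle$ is missing. If none is missing, we are attaching a $2$-cell. Otherwise we are performing an elementary expansion, which is a homotopy equivalence. We conclude by Lemma 2.7(2). ∎

## 7. Minimality

We now put together the results of the previous sections.

**Theorem 7.1** (Minimality). *Let $\mathcal L$ be a locally finite COM such that every finite restriction of $\mathcal L$ has a hull. Then $\operatorname{Sal}(\mathcal L)$ is homotopy equivalent to a minimal CW complex with $w_k(\mathcal L)$ cells of dimension $k$, for every $k$.*

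*Proof.* **The filtration.** Fix a tope $B$ and finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$ with union $E$. Let

$$K_j=\{F\in\mathcal L\mid F_e=B_e\text{ for all }e\notin A_j\}.$$

These are finite sub-COMs of $\mathcal L$, with $K_0=\{B\}$. By local finiteness, their union is $\mathcal L$.

For every $i$, choose a hull of $\mathcal L|_{A_i}$ and a flag in it. For $j\le i$, restriction to $A_i$ identifies $K_j$ with a sub-COM of this hull, so the flag gives a filtration of $\operatorname{Sal}(K_j)$. For fixed $j$, only finitely many filtrations can occur. By a diagonal argument there is a subsequence of indices $i$ along which, for every $j$, the filtration of $\operatorname{Sal}(K_j)$ is eventually constant.

The limits define a filtration $S_0\subseteq S_1\subseteq\cdots$ of $\operatorname{Sal}(\mathcal L)$, whose restriction to each $\operatorname{Sal}(K_j)$ comes from a flag. By Lemma 4.5, $S_0$ is contractible and $S_k$ contains the $k$-skeleton. We claim that $(S_k,S_{k-1})$ is $k$-cellular for every $k\ge1$.

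**The case $k\le2$.** Let $Y^j=S_{k-1}\cup S_k(K_j)$, so that $Y^0=S_{k-1}$. We have

$$Y^j\cap S_k(K_{j+1})=S_{k-1}(K_{j+1})\cup S_k(K_j).$$

The claim follows from Theorem 6.2 and parts (1) and (2) of Lemma 2.7.

**The case $k\ge3$.** Let $\pi=\pi_1(\operatorname{Sal}(\mathcal L))=\pi_1(S_k)$ and $R=\mathbb Z[\pi]$. We apply Section 5 to the restrictions of the universal cover. By Lemma 5.1, the homology $H_*(S_k,S_{k-1};R)$ is concentrated in degree $k$, where it equals $P=\bigcup_jP(K_j)$. By Lemma 2.7(3), it is enough to show that $P$ is free. Let $A\subseteq E$ be the union of the flats of rank $k$. It contains every flat of rank at least $k$.

Suppose that $A$ is finite. Two faces of codimension at least $k$ that agree on $A$ must be equal, for otherwise (SE) would give such a face with a zero outside $A$. So there are finitely many of these faces, and they all lie in some $K_j$. Then $P=P(K_j)$, which is free by Theorem 5.3.

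Suppose that $A$ is infinite. Passing to a subsequence of the $K_j$ that starts with $K_0$, we may assume that each $K_{j+1}$ has a flat of rank $k$ not contained in $A_j$. By Lemmas 5.1 and 5.4,

$$P\cong\bigoplus_{j\ge0}P(K_{j+1},K_j)\cong\bigoplus_{j\ge0}(R\oplus P_j)$$

for some stably free modules $P_j$. Choose $m_j\ge1$ so that $R^{m_j}\oplus P_j$ is free. Regrouping the countably many copies of $R$, as in the Eilenberg swindle, we get $P\cong\bigoplus_j(R^{m_j}\oplus P_j)$. So $P$ is free, and the claim is proved.

**The minimal complex.** Let $W^0$ be a point of $S_0$. By the claim, we can attach $k$-cells inductively and obtain compatible homotopy equivalences $W^k\to S_k$. Their union is a homotopy equivalence $W\to\operatorname{Sal}(\mathcal L)$. The cellular chain groups of $W$ are $C_k=H_k(S_k,S_{k-1};\mathbb Z)$, where $S_{-1}=\emptyset$, and the boundary maps are the connecting homomorphisms. By Lemma 5.1 and Theorem 5.3 for the trivial covering, $C_k$ has rank $\sup_jw_k(K_j)=w_k(\mathcal L)$.

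The pair $(S_k,S_{k-1})$ has no relative cells of dimension less than $k$, so $C_k$ is generated by the classes of the $k$-cells $\langle F,U\rangle$. Such a class comes from the analogous chain complex $H_i(S_i(N),S_{i-1}(N);\mathbb Z)$ of $N=\mathcal L_{\ge F}$. That complex computes the homology of $\operatorname{Sal}(N)$, and it is free of rank $w_i(N)$ in degree $i$ by Theorem 4.6. Since $N$ is isomorphic to an oriented matroid, Theorem 2.6 forces its boundary maps to vanish. By naturality, the boundary maps of $W$ vanish as well. ∎

The following consequences are read off from the minimal complex.

**Corollary 7.2.** *Let $\mathcal L$ be as in Theorem 7.1.*

1. *The group $H_k(\operatorname{Sal}(\mathcal L);\mathbb Z)$ is free abelian of rank $w_k(\mathcal L)$.*
2. *The group $\pi_1(\operatorname{Sal}(\mathcal L))$ has a presentation with $w_1(\mathcal L)$ generators and $w_2(\mathcal L)$ relators, each of which is a product of commutators.*
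3. *For every local system $V$ of $d$-dimensional vector spaces, $\dim H_k(\operatorname{Sal}(\mathcal L);V)\le d\,w_k(\mathcal L)$.* ∎

**Remark 7.3.** Marc [Mar26] has shown that some finite COMs have no hull. We use the hull to produce a flag, and we do not know whether Theorem 7.1 holds without it. We also do not know whether the Salvetti complex of every oriented matroid has an acyclic matching with $w_k$ critical $k$-cells, as it does in the realizable case [SS07, LP21].
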